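# Gaussian chance constraints with a random matrix are convex above a dimension-free threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Xi$ be a Gaussian random matrix whose covariance has condition number $\kappa$, and let $K$ be a closed convex set. We prove that $\{x:\mathbb P((x,\Xi x)\in K)\ge p\}$ is convex whenever $p\ge\Phi\big(\frac{\kappa-1}{2\sqrt\kappa}\big)$. The threshold does not depend on the mean of $\Xi$, on $K$, or on any dimension. The admissible risk $1-p$ is optimal within a factor $4$, and asymptotically within a factor $2$. We also determine exactly which singular covariances admit a threshold, and we remove the independence assumption from the eventual convexity theorem of Henrion and Strugarek. Above the threshold, and under a Slater condition, KKT points are global minimizers and chance-constrained programs have a randomized polynomial-time approximation scheme.

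## 1. Introduction

Hantoute, Henrion and Pérez-Aros [5] develop a subdifferential calculus for Gaussian probability functions $\varphi$, in order to solve optimization problems with a constraint $\varphi(x)\ge p$. Such a calculus identifies stationary points. To know that these points are solutions, one wants the feasible set to be convex. For joint constraints in which the randomness multiplies the decision, this question goes back to Miller and Wagner [13].

Throughout, $\Xi$ is an $m\times n$ matrix with jointly Gaussian entries and arbitrary mean, and $K\subset\mathbb R^n\times\mathbb R^m$ is closed and convex. Put
$$
\varphi(x)=\mathbb P\big((x,\Xi x)\in K\big),\qquad M(p)=\{x:\varphi(x)\ge p\}.
$$
This covers systems of linear inequalities, second-order cone constraints and linear matrix inequalities with Gaussian coefficients. A random right-hand side is included by fixing one coordinate of $x$ to be $1$. We write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$. Inequalities between vectors are componentwise.

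### 1.1 Previous results

* If only the right-hand side is random, every $M(p)$ is convex by Prékopa's log-concavity theorem [18].
* A single linear inequality gives a convex set for $p\ge\frac12$ (Kataoka [7], van de Panne and Popp [20]). So does a two-sided one (Lubin, Bienstock and Vielma [12]).
* Linear systems give convex sets for $p\ge\frac12$ if all covariance and cross-covariance matrices of the rows, or of the columns, are multiples of one matrix (Prékopa [17], Burkauskas [1]).
* For $\mathbb P(\Xi x\le b)\ge p$ with *independent* rows $N(\mu_i,\Sigma_i)$, $\Sigma_i\succ0$, Henrion and Strugarek [6] proved convexity when
$$\Phi^{-1}(p)>\max\Big\{\sqrt3,\ \max_i 4\lambda_{\max}(\Sigma_i)\lambda_{\min}(\Sigma_i)^{-3/2}|\mu_i|\Big\}.$$
Convexity for all $p$ near $1$ is called *eventual convexity*. Later work lowered this threshold and allowed rows coupled by certain Archimedean copulas [14, 16, 21]. These copulas do not describe a general correlated Gaussian matrix. The required value of $\Phi^{-1}(p)$ also still grows linearly with the ratio of mean to noise, so accurate data lead to thresholds extremely close to $1$.
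* Van Ackooij and Malick [19] and Laguel et al. [10] prove eventual convexity for elliptical laws under a generalized concavity hypothesis on the spheric-radial radius function. Their thresholds can deteriorate with the dimension.

To my knowledge, eventual convexity was not known for a general Gaussian matrix with positive definite covariance.

### 1.2 New results

For positive semidefinite $\Gamma\in\mathbb R^{m\times m}$ and $Q\in\mathbb R^{n\times n}$, write $\|U\|_{\Gamma,Q}^2=\operatorname{tr}(U^T\Gamma UQ)$.

**Definition.** Let $\kappa\ge1$. The matrix $\Xi$ is *$\kappa$-conditioned* if, for some such $\Gamma$ and $Q$,
$$
\|U\|_{\Gamma,Q}^2\le\operatorname{Var}\operatorname{tr}(U^T\Xi)\le\kappa\|U\|_{\Gamma,Q}^2\qquad\text{for all }U\in\mathbb R^{m\times n}.\tag{1}
$$

In other words, $\Gamma\otimes Q\preceq\operatorname{Cov}\Xi\preceq\kappa\,\Gamma\otimes Q$. Every positive definite covariance satisfies (1) with $\kappa$ equal to its ordinary condition number. Put
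$$
r_\kappa=\frac{\kappa-1}{2\sqrt\kappa},\qquad p_\kappa=\Phi(r_\kappa).
$$

**Theorem 1.**

(a) If $\Xi$ is $\kappa$-conditioned, then $M(p)$ is convex for every closed convex $K$ and every $p\ge p_\kappa$.

(b) Let $\varepsilon^*(\kappa)$ be the supremum of all $\varepsilon$ such that (a) holds with $1-\varepsilon$ in place of $p_\kappa$. Then
$$1-p_\kappa\le\varepsilon^*(\kappa)\le4(1-p_\kappa),$$
and $\varepsilon^*(\kappa)\le(2+o(1))(1-p_\kappa)$ as $\kappa\to\infty$.

The case $\kappa=1$ contains the results quoted from [1, 7, 12, 17, 20]. The theorem applies at the safety levels used in practice:

| $p$ | $0.5$ | $0.9$ | $0.95$ | $0.99$ | $0.999$ |
|---|---|---|---|---|---|
| convex if $\kappa\le$ | $1$ | $8.4$ | $12.7$ | $23.6$ | $40.1$ |

The next theorem decides which covariances, singular or not, admit a threshold. Call $\Xi$ *regular* if $\operatorname{Var}(u^T\Xi x)=0$ occurs only when $u^T\Xi$ or $\Xi x$ is almost surely constant.

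**Theorem 2 (dichotomy).**

(a) If $\Xi$ is regular, there is $p_*<1$, depending only on its covariance, such that $M(p)$ is convex for all closed convex $K$ and all $p\ge p_*$. The same $p_*$ works after appending zero columns to $\Xi$, that is, after adding decision variables with deterministic coefficients.

(b) If $\Xi$ is not regular, there are $u_1,u_2\in\mathbb R^m$ such that
$$\{(x,y_1,y_2):\ \mathbb P(u_1^T\Xi x\le y_1,\ u_2^T\Xi x\le y_2)\ge p\}$$
is nonconvex for every $p\in(0,1)$.

For the linear system given by the rows of $\Xi$, no assumption on the dependence between rows is needed. Call $\Xi$ *row-wise $\kappa$-conditioned* if its row covariances satisfy $\nu_iQ\preceq\Sigma_i\preceq\kappa\nu_iQ$ for some $Q\succeq0$ and $\nu_i\ge0$. This holds for some $\kappa$ whenever all $\Sigma_i\succ0$.

**Theorem 3.**

(a) Let $\Xi$ be row-wise $\kappa$-conditioned, with arbitrary cross-covariances, and let $b:\mathbb R^n\to\mathbb R^m$ have concave components. Then $\{x:\mathbb P(\Xi x\le b(x))\ge p\}$ is convex for all $p\ge\Phi(4m\kappa)$.

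(b) There is $c>0$ such that, for all large $m$, convexity fails for some row-wise $7$-conditioned $m\times2$ matrix, with $b=0$, at some level $p\ge\Phi(cm/\sqrt{\log m})$.

Finally, let $G:\mathbb R^n\times\mathbb R^m\to\mathbb R$ be convex and let $\varphi(x)=\mathbb P(G(x,\Xi x)\le0)$. For a compact convex set $D$ and $|c|\le1$, consider
$$
\min\{c\cdot x:\ x\in D,\ \varphi(x)\ge p\}.\tag{P}
$$
Let $q_p(x)=\min\{s:\mathbb P(G(x,\Xi x)\le s)\ge p\}$ be the Value-at-Risk.

**Corollary 4.** Let $\Xi$ be $\kappa$-conditioned and $p_\kappa<p<1$.

(a) The function $q_p$ is convex on $\mathbb R^n$.

Suppose further that a point $\hat x\in D$ with $q_p(\hat x)<0$ is given, and scale $G$ so that $q_p(\hat x)\le-1$.

(b) Let $\bar x\in D$ satisfy $\varphi(\bar x)=p$, with $\varphi$ continuous near $\bar x$. Suppose $\lambda x^*-c$ lies in the normal cone $N_D(\bar x)$ for some $\lambda\ge0$ and some Mordukhovich or Clarke subgradient $x^*$ of $\varphi$ at $\bar x$. Then $\bar x$ solves (P) globally.

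(c) Let $\Lambda\ge\max(1,\operatorname{diam}D)$. Suppose that for all $x$ within distance $2$ of $D$, we have $|q_p(x)|\le\Lambda$ and $G(x,\Xi x)$ is a $\Lambda$-Lipschitz function of a standard Gaussian vector. Then a randomized algorithm returns, with probability at least $2/3$, a feasible point of (P) whose cost is within $\delta$ of the optimum. It uses $\operatorname{poly}(n,\Lambda,1/\delta,1/(1-p))$ samples, evaluations of $G$, projections onto $D$ and arithmetic operations.

Part (c) concerns the optimum of (P) itself, rather than that of a conservative convex approximation such as those in [15].

**Method.** The spheric-radial decomposition used in [5, 10, 19] reduces to rays carrying a $\chi$-distribution, which brings in the dimension. We instead reduce to lines, adapted to the constraint, that carry a one-dimensional Gaussian law. This gives a sharp second-order inequality (Theorem 6). It shows that, after homogenization, $\varphi$ is a concave function of the *angle* of the decision vector wherever $\varphi\ge p_\kappa$.

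## 2. Gaussian needles

The following lemma is a Gaussian form of the Lovász–Simonovits localization lemma [11]. Decompositions into Gaussian needles can be obtained from Eldan's stochastic localization [3]; see Klartag [8] and Kook and Vempala [9, §4.2]. We give a direct proof by a minimum principle.

**Lemma 5.** Let $F,f\in C^\infty(\mathbb R^m)$ have derivatives of all orders of polynomial growth. Let $\xi\sim N(0,I_m)$ and $Z\sim N(0,1)$. If $\mathbb EF(\xi)>p$ and $\mathbb Ef(\xi)<0$, then there are $y,u\in\mathbb R^m$ with $|u|\le1$ such that
$$\mathbb EF(y+Zu)>p,\qquad\mathbb Ef(y+Zu)<0 .$$

*Proof.* Choose a large integer $k$ and then a small $\eta>0$ so that $\tilde f(z)=f(z)+\eta|z|^{2k}$ satisfies $\mathbb E\tilde f(\xi)+\eta m<0$ and $\tilde f(z)\ge|z|^2-C$ for some $C$.

Write $\langle h\rangle(y,\Sigma)=\mathbb Eh(y+\Sigma^{1/2}\xi)$ and $p_0=\mathbb EF(\xi)$. On $\mathbb R^m\times\{0\preceq\Sigma\preceq I\}$ define
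$$
J=\langle\tilde f\rangle+\eta\operatorname{tr}\Sigma+\lambda\big(\langle F\rangle-p_0\big)^2,\qquad\lambda>0 .
$$
The function $J$ is continuous and $J\ge|y|^2-C$, so it attains its minimum at some $(y,\Sigma)$. The minimum is at most $J(0,I)<0$. Hence at the minimizer $\langle f\rangle<0$ and $\lambda(\langle F\rangle-p_0)^2<C$. For large $\lambda$ the latter gives $\langle F\rangle>p$. It remains to show that $\operatorname{rank}\Sigma\le1$, since then $\Sigma=uu^T$ with $|u|\le1$.

Suppose $\operatorname{rank}\Sigma\ge2$. Choose a unit vector $e$ in the range of $\Sigma$ that is orthogonal to $\nabla_y\langle F\rangle(y,\Sigma)$. The matrix $\Sigma-\tau ee^T$ is admissible for small $\tau\ge0$. Set
$$
\mathcal AH=\tfrac12\,\partial_s^2\big|_{s=0}H(y+se,\Sigma)+\partial_\tau\big|_{\tau=0+}H(y,\Sigma-\tau ee^T).
$$
Minimality gives $\mathcal AJ\ge0$. On the other hand, the heat equation in the direction $e$ gives $\mathcal A\langle\tilde f\rangle=\mathcal A\langle F\rangle=0$. Therefore
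$$\mathcal AJ=-\eta+\lambda\,(e\cdot\nabla_y\langle F\rangle)^2=-\eta,$$
a contradiction. ∎

## 3. The second-order inequality

**Theorem 6.** Let $Y,V$ be jointly Gaussian vectors in $\mathbb R^m$ with arbitrary means and $\operatorname{Cov}Y\succ0$. Suppose that, for some $\varrho\in[0,1)$,
$$
\operatorname{Cov}(u\cdot Y,v\cdot V)^2\le\varrho^2\operatorname{Var}(u\cdot Y)\operatorname{Var}(v\cdot V)\qquad\text{for all }u,v.\tag{2}
$$
Put $r=\varrho/\sqrt{1-\varrho^2}$. If $K\subset\mathbb R^m$ is closed and convex and $\mathbb P(Y\in K)\ge\Phi(r)$, then
$$
\frac{d^2}{dt^2}\Big|_{t=0}\mathbb P(Y+tV\in K)\le0 .
$$

The level $\Phi(r)$ is best possible, already for a half-line; see §7.1.

*Proof.* After an affine change of coordinates, $Y\sim N(0,I)$. Write $V=BY+W$, where $W$ is Gaussian, independent of $Y$, and has covariance $C$. Taking $u=B^Tv$ in (2) gives
$$
|B^Tv|^2\le r^2\,v^TCv\qquad\text{for all }v.\tag{3}
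$$
Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$.

**Step 1: a smooth version.** Let $g$ be smooth and convex, with bounded derivatives of every positive order, and suppose $\mathbb P(g(Y)<0)>\Phi(r)$. We claim that
$$
\frac{d^2}{dt^2}\Big|_{t=0}\mathbb E\,\psi(g(Y+tV))\ge0.\tag{4}
$$
The left side equals $\mathbb Ef(Y)$, where
$$
f(z)=\mathbb E_W\Big[\psi''(g(z))\big(\nabla g(z)\cdot(Bz+W)\big)^2+\psi'(g(z))\,(Bz+W)^T\nabla^2g(z)(Bz+W)\Big].
$$
Suppose $\mathbb Ef(Y)<0$. For large $k$, the function $F=\psi(-kg)\le1_{\{g<0\}}$ satisfies $\mathbb EF(Y)>\Phi(r)$. Lemma 5 gives $y$ and $u$ with $|u|\le1$ such that, with $\gamma(s)=g(y+su)$,
$$
\mathbb P(\gamma(Z)<0)>\Phi(r),\qquad\mathbb Ef(y+Zu)<0.\tag{5}
$$

The set $\{\gamma<0\}$ is an interval of Gaussian measure greater than $\Phi(r)$, so it contains $[-r,r]$. By convexity, $S=\{0\le\gamma\le1\}$ is a union of at most two compact intervals, and
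$$
|s|>r,\qquad s\gamma'(s)\ge\gamma(s)-\gamma(0)>0\qquad(s\in S).\tag{6}
$$
Moreover, $f(y+su)=0$ outside $S$, and $\psi'(\gamma)$ vanishes at the endpoints of these intervals.

Fix $W$. Evaluate $\nabla g$ and $H=\nabla^2g$ at $y+su$, and put
$$
v=B(y+su)+W,\qquad\theta=\nabla g\cdot v,\qquad\beta=\nabla g\cdot Bu .
$$
Then $\theta'=u^THv+\beta$ and $\gamma''=u^THu$. Write $\psi''(\gamma)=(\psi'(\gamma))'/\gamma'$ and integrate by parts:
$$
\int_S\psi''(\gamma)\,\theta^2\,d\Phi(s)=\int_S\psi'(\gamma)\Big[\frac{s\theta^2-2\theta\theta'}{\gamma'}+\frac{\theta^2\gamma''}{\gamma'^2}\Big]d\Phi(s).
$$
Add $\int_S\psi'(\gamma)\,v^THv\,d\Phi$, put $w=v-(\theta/\gamma')u$, and average over $W$. This gives
$$
\mathbb Ef(y+Zu)=\int_S\psi'(\gamma)\;\mathbb E_W\Big[w^THw+\frac{(s\theta-\beta)^2-\beta^2}{s\gamma'}\Big]d\Phi(s).\tag{7}
$$
The term $w^THw$ is nonnegative because $g$ is convex. The quantities $\beta$ and $\gamma'$ do not depend on $W$. By (6) and (3),
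$$
\mathbb E_W(s\theta-\beta)^2\ge s^2\operatorname{Var}_W\theta\ge r^2\,\nabla g^TC\,\nabla g\ge|B^T\nabla g|^2\ge\beta^2 .
$$
So (7) is nonnegative, contradicting (5). This proves (4).

**Step 2: passage to sets.** For $t$ near $0$, the vector $Y+tV$ has a Gaussian density $\pi_t$ depending smoothly on $t$. For bounded measurable $h$,
$$\frac{d^2}{dt^2}\Big|_{t=0}\mathbb Eh(Y+tV)=\int h\;\partial_t^2\pi_t\big|_{t=0}\,dz .$$
The kernel is integrable, so this expression is continuous under bounded almost everywhere convergence of $h$.

Let $K=\{\ell_1\le0,\dots,\ell_j\le0\}$ with nonconstant affine $\ell_i$, and suppose $\mathbb P(Y\in K)>\Phi(r)$. For large $k$, Step 1 applies to $g_k=\log\sum_ie^{k\ell_i}$. Since $\psi(g_k)\to1-1_K$ almost everywhere, the theorem holds for this $K$.

A general $K\ne\mathbb R^m$ is a countable intersection of half-spaces $\{\ell_i\le0\}$. The polyhedra $K_j=\{\ell_i\le1/j\text{ for }i\le j\}$ decrease to $K$ and contain $K$ in their interiors. Hence $\mathbb P(Y\in K_j)>\mathbb P(Y\in K)\ge\Phi(r)$, and we let $j\to\infty$. ∎

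## 4. Proof of Theorem 1(a)

We use two elementary facts.

First, if $\Xi$ satisfies (1) and $L,X,A$ are deterministic matrices, then $L\Xi X+A$ satisfies (1) with $L\Gamma L^T$, $X^TQX$ and the same $\kappa$.

Second, if $T$ is a continuous real function of a Gaussian vector, then the support of its law is an interval. Hence, for $0<p<1$,
$$
\mathbb P(T\le a)\ge p\ \Longrightarrow\ \mathbb P(T<a')>p\quad\text{for all }a'>a.\tag{8}
$$

Fix $N$ and $\kappa$. Let $\mathcal C$ be either the class of $\kappa$-conditioned $N\times2$ Gaussian matrices or the class of row-wise $\kappa$-conditioned ones. Call $\Xi\in\mathcal C$ *normalized* if its covariance is positive definite and the defining condition holds with $Q=I_2$.

**Proposition 7.** Let $p_*\in(0,1)$. Suppose that for every normalized $\Xi\in\mathcal C$ and every orthonormal pair $x,h\in\mathbb R^2$,
$$
\mathbb P(\Xi x\le0)\ge p_*\ \Longrightarrow\ \frac{d^2}{dt^2}\Big|_{t=0}\mathbb P(\Xi(x+th)\le0)\le0.\tag{9}
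$$
Let $\Xi\in\mathcal C$ be arbitrary and $p\in[p_*,1)$. If $\mathbb P(\Xi x\le0)\ge p$ for $x=e_1$ and $x=e_2$, then the same holds on the segment $[e_1,e_2]$.

*Proof.* **Normalized matrices.** Let $\Xi$ be normalized. Let $x_1,x_2$ be linearly independent, with $\mathbb P(\Xi x_j\le0)\ge p'>p_*$. We show that $\mathbb P(\Xi x\le0)\ge p'$ on $[x_1,x_2]$.

Choose $\ell$ with $\ell\cdot x_1=\ell\cdot x_2=1$. Let $x(\tau)$ be an arc-length parametrization of the radial projection of $[x_1,x_2]$ onto the unit circle. For $a\ge0$ put
$$
\Psi_a(\tau)=\mathbb P\big((\Xi-a\mathbf 1\ell^T)x(\tau)\le0\big),\qquad\mu(a)=\min_\tau\Psi_a(\tau).
$$
The function $\mu$ is continuous, and $\mu(a)\to1$ as $a\to\infty$.

For small $s$, the point $x(\tau+s)$ is a positive multiple of $x(\tau)+(\tan s)\,x'(\tau)$. So if $\mu(a)\ge p_*$, then (9), applied to $\Xi-a\mathbf 1\ell^T$, shows that $\Psi_a$ is concave. Its minimum is then attained at an endpoint, and $\mu(a)\ge p'$. Thus $\mu$ takes no value in $[p_*,p')$. By the intermediate value theorem, $\mu(0)\ge p'$.

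**General matrices.** In the row-wise case set $\Gamma=\operatorname{diag}(\nu_i)$. Obtain $\Xi_\delta$ from $\Xi$ by adding an independent centered Gaussian matrix with variance form
$$U\mapsto\|U\|^2_{\Gamma+\delta I,\,Q+\delta I}-\|U\|^2_{\Gamma,Q}.$$
This form is positive definite and tends to $0$ with $\delta$. The matrix $\Xi_\delta(Q+\delta I)^{-1/2}$ is a normalized member of $\mathcal C$.

Fix $\eta>0$. By (8), $\mathbb P(\Xi e_j<\eta\mathbf 1)>p$ for $j=1,2$. Hence $\mathbb P(\Xi_\delta e_j\le\eta\mathbf 1)>p$ for small $\delta$. Apply the first part to the matrix $(\Xi_\delta-\eta\mathbf 1\mathbf 1^T)(Q+\delta I)^{-1/2}$ and the points $x_j=(Q+\delta I)^{1/2}e_j$. We get $\mathbb P(\Xi_\delta x\le\eta\mathbf 1)\ge p$ on $[e_1,e_2]$. Let $\delta\to0$, using the portmanteau theorem for closed sets, and then let $\eta\to0$. ∎

**Verification of (9) for $\kappa$-conditioned matrices.** Let $\Xi$ be normalized, and put $Y=\Xi x$ and $V=\Xi h$. We bound their correlations by the argument behind Wielandt's inequality.

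Scale $u,v\neq0$ so that $u\cdot Y$ and $v\cdot V$ have variance $1$, and let $c$ be their covariance. Since $x\perp h$, the two matrices $ux^T\pm vh^T$ have the same norm $\|\cdot\|_{\Gamma,I}$. So (1) gives $2+2|c|\le\kappa(2-2|c|)$. Thus (2) holds with $\varrho=(\kappa-1)/(\kappa+1)$, for which $\varrho/\sqrt{1-\varrho^2}=r_\kappa$. Theorem 6 yields (9) with $p_*=p_\kappa$.

**Conclusion.** Since $M(1)=\bigcap_{p<1}M(p)$, we may assume $p_\kappa\le p<1$. Write
$$K=\bigcap_{i\ge1}\{(x,y):c_i\cdot x+l_i\cdot y\le b_i\}.$$
Given $x_1,x_2\in M(p)$, let $\Xi'$ be the $N\times2$ matrix with entries
$$
\Xi'_{ij}=c_i\cdot x_j+l_i\cdot\Xi x_j-b_i.\tag{10}
$$
It is $\kappa$-conditioned, and $\mathbb P(\Xi'e_j\le0)\ge p$. By Proposition 7, at each point of $[x_1,x_2]$ the first $N$ inequalities hold jointly with probability at least $p$. Let $N\to\infty$. ∎

**Remark (infinite dimensions).** The proof uses only two decisions and finitely many linear functionals at a time. It therefore applies unchanged when $x$ lies in a Banach space $X$, as in [5], when $\Xi x$ takes values in a separable Banach space $E$, and when $K\subset X\times E$ is closed and convex. The hypothesis is then that $\Xi x$ is linear in $x$ and that all finite matrices $(\langle l_i,\Xi x_j\rangle)_{ij}$ with $l_i\in E^*$ are Gaussian and $\kappa$-conditioned.

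## 5. Proof of Theorem 2

Put $\Xi^0=\Xi-\mathbb E\Xi$. The case $\Xi^0=0$ is trivial.

**(a)** Let $\Gamma=\mathbb E\,\Xi^0(\Xi^0)^T$ and $Q=\mathbb E\,(\Xi^0)^T\Xi^0$. The quantity $\operatorname{Var}(u^T\Xi x)$ depends only on the projections of $u$ and $x$ onto the ranges of $\Gamma$ and $Q$. By regularity it is positive on the product of the unit spheres of these ranges. By compactness, after rescaling $\Gamma$, there is $\kappa_0\ge1$ with
$$
\|ux^T\|^2_{\Gamma,Q}\le\operatorname{Var}(u^T\Xi x)\le\kappa_0\|ux^T\|^2_{\Gamma,Q}\qquad\text{for all }u,x.\tag{11}
$$
This is (1) for rank-one $U$ only. It persists when zero columns are appended. It is also inherited by the matrix $\Xi'$ in (10), with suitable $\Gamma',Q'$.

We use Calderón's theorem [2]: *every nonnegative biquadratic form on $\mathbb R^N\times\mathbb R^2$ is a finite sum of squares of bilinear forms.* It gives matrices $A_k$ with
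$$
\operatorname{Var}(u^T\Xi'x)-\|ux^T\|^2_{\Gamma',Q'}=\sum_k(u^TA_kx)^2 .
$$
Let $\Xi''$ be Gaussian, with the same mean as $\Xi'$ and with variance form
$$U\mapsto\|U\|^2_{\Gamma',Q'}+\sum_k\big(\operatorname{tr}U^TA_k\big)^2.$$
For each $x$, the vectors $\Xi''x$ and $\Xi'x$ have the same law.

Write $U=u_1f_1^T+u_2f_2^T$, where $f_1,f_2$ is an orthonormal eigenbasis of $Q'$. By (11),
$$
\sum_k\big(\operatorname{tr}U^TA_k\big)^2\le2\sum_{j=1}^2\sum_k(u_j^TA_kf_j)^2\le2(\kappa_0-1)\|U\|^2_{\Gamma',Q'} .
$$
So $\Xi''$ is $(2\kappa_0-1)$-conditioned. The conclusion of §4, with $\Xi''$ in place of $\Xi'$, proves (a) with $p_*=p_{2\kappa_0-1}$.

**(b)** There are $u_1,x_0$ such that $u_1^T\Xi^0x_0=0$ almost surely, while neither $u_1^T\Xi^0$ nor $\Xi^0x_0$ vanishes almost surely. Choose $h$ and $u_2$ so that $Z_1=u_1^T\Xi^0h$ and $Z_2=u_2^T\Xi^0x_0$ are standard normal. Changing the sign of $h$ if necessary, assume $\mathbb EZ_1Z_2\le0$.

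A linear change of the variables $(x,y_1,y_2)$ removes the mean, so assume $\Xi=\Xi^0$. The set in question is a cone. With $a=\Phi^{-1}(p)$, it contains $P_0=(x_0,0,a)$. It also contains $P_1=(h,b,b)$ for some large $b$.

If it were convex, it would contain $P_1+tP_0$ for all $t>0$. But the probability at that point is
$$
\mathbb P\big(Z_1\le b,\ u_2^T\Xi h+tZ_2\le b+ta\big)\ \xrightarrow[t\to\infty]{}\ p-\mathbb P(Z_1>b,\ Z_2\le a).
$$
The limit is less than $p$, because $Z_1$ and $Z_2$ are not positively correlated. ∎

## 6. Proof of Theorem 3(a)

Given feasible points $x_1,x_2$, the matrix with columns $\Xi x_j-b(x_j)$ is row-wise $\kappa$-conditioned. By concavity of $b$ and Proposition 7, it suffices to prove (9) for normalized row-wise $\kappa$-conditioned $m\times2$ matrices, with $p_*=\Phi(r)$ and $r=4m\kappa$. Here we use the spheric-radial decomposition with active indices, as in [5, §5.4].

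Let $d=2m$ and $\xi\sim N(0,I_d)$. After rescaling the rows,
$$
(\Xi(x+th))_i=(a_i+tb_i)\cdot\xi-r_i-t\mu_i ,
$$
where the $a_i$ are linearly independent unit vectors and
$$
r_i\ge r,\qquad|b_i|^2\le\kappa,\qquad\operatorname{dist}(b_i,\mathbb Ra_i)^2\ge1/\kappa .
$$
Note that $d-1\le r^2/16$. Let $v(t)$ be the probability that some row is positive. We must show that $v''(0)\ge0$.

**A minorant of $v$.** Let $\chi$ be the density of $|\xi|$, let $T(\rho)=\mathbb P(|\xi|>\rho)$, and let $\sigma$ be the uniform probability measure on the sphere. Put
$$
\rho_i(t,\omega)=\frac{r_i+t\mu_i}{((a_i+tb_i)\cdot\omega)_+}.
$$
Let $\Omega_i$ be the set of $\omega$ for which $\rho_i(0,\omega)$ is finite and smaller than every other $\rho_j(0,\omega)$. These sets are disjoint, and finite ties have measure zero. Hence, for small $t$,
$$
v(t)\ge\sum_i\int_{\Omega_i}T(\rho_i(t,\omega))\,d\sigma(\omega),\qquad\text{with equality at }t=0.\tag{12}
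$$
The function $(s,s')\mapsto T(s/s'_+)$ is smooth on $(0,\infty)\times\mathbb R$, so we may differentiate under the integral.

At $t=0$ write $z=\rho_i\omega$ and $\theta_i=b_i\cdot z-\mu_i$. Then
$$\rho_i'=-\frac{\rho_i\theta_i}{r_i},\qquad\rho_i''=\frac{2\rho_i\theta_i\,(b_i\cdot z)}{r_i^2}.$$
Since $T'=-\chi$ and $T''(\rho)=\chi(\rho)\big(\rho-\frac{d-1}\rho\big)$,
$$
\partial_t^2T(\rho_i)=\frac{\rho_i\chi(\rho_i)}{r_i^2}\Big[(|z|^2-d+1)\theta_i^2-2\theta_i\,b_i\cdot z\Big].
$$
We have $|z|\ge r$ and $2|\theta_i|\,|z|\sqrt\kappa\le\frac12|z|^2\theta_i^2+2\kappa$. So the bracket is at least
$$\tfrac7{16}r^2\theta_i^2-2\kappa=7m^2\kappa^2\theta_i^2-2\kappa .$$

**Passing to the facets.** Let $P_i$ be the conditional law of $\xi$ given $a_i\cdot\xi=r_i$, and let $w_i=\Phi'(r_i)/r_i$. The map $\omega\mapsto z$ from the hemisphere onto this hyperplane has Jacobian $\rho_i^d/r_i$. It therefore carries the measure $r_i^{-2}\rho_i\chi(\rho_i)\,d\sigma$ to $w_i\,dP_i$. Let $F_i$ be the image of $\Omega_i$, and put $\alpha_i=P_i(F_i)$.

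Under $P_i$, the variable $\theta_i$ is Gaussian with variance at least $1/\kappa$. Its density is at most $A=\sqrt{\kappa/2\pi}$, so
$$
\int_{F_i}\theta_i^2\,dP_i\ge\int_0^\infty2s\,(\alpha_i-2As)_+\,ds=\frac{\alpha_i^3}{12A^2}\ge\frac{\alpha_i^3}{2\kappa}.
$$
By (12),
$$
v''(0)\ge\kappa\sum_iw_i\big(\tfrac72m^2\alpha_i^3-2\alpha_i\big).\tag{13}
$$

**The facets are not all small.** Log-concavity of $\chi$ gives, for $\rho\ge r_i$,
$$T(\rho)\le\frac{\chi(\rho)}{\rho-(d-1)/\rho}\le\frac{16}{15}\cdot\frac{\rho\chi(\rho)}{r_i^2}.$$
Combine this with the Mills bound $\bar\Phi(s)\ge s\Phi'(s)/(1+s^2)$. For every $j$,
$$
\tfrac{16}{17}w_j\le\bar\Phi(r_j)\le v(0)\le\tfrac{16}{15}\sum_iw_i\alpha_i .
$$
Summing over $j$, the weighted mean $\bar\alpha=\sum w_i\alpha_i/\sum w_i$ is at least $15/(17m)$. By Jensen's inequality, (13) gives
$$
v''(0)\ge\kappa\Big(\sum_iw_i\Big)\,\bar\alpha\,\Big(\tfrac72\big(\tfrac{15}{17}\big)^2-2\Big)>0 .\qquad∎
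$$

## 7. Lower bounds

Both examples use the following observation. Suppose $t\mapsto\varphi(1,t)$ is even and has positive second derivative at $0$. Then $M(p)$ is nonconvex for all $p$ slightly larger than $\varphi(1,0)$.

### 7.1 Proof of Theorem 1(b)

The lower bound on $\varepsilon^*$ is part (a). The upper bound is trivial for $\kappa=1$, so let $\kappa>1$. Put $\varrho=(\kappa-1)/(\kappa+1)$ and $r=r_\kappa$.

Let $\Xi$ have two independent rows, with means $-(a,\pm b)$, $a>0$, and covariances $\begin{pmatrix}1&\pm\varrho\\\pm\varrho&1\end{pmatrix}$. It is $\kappa$-conditioned, and
$$
\mathbb P\big(\Xi(1,t)^T\le0\big)=\Phi(R(t))\,\Phi(R(-t)),\qquad R(t)=\frac{a+bt}{\sqrt{1+2\varrho t+t^2}}.
$$
The slope $s=R'(0)=b-a\varrho$ can be chosen freely, and $R''(0)=-2\varrho s-a(1-\varrho^2)$. With $\lambda(a)=\Phi'(a)/\Phi(a)$,
$$
(\log\Phi\circ R)''(0)=-\lambda(a)\big[(a+\lambda(a))s^2+2\varrho s+a(1-\varrho^2)\big].
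$$
For $s=-\varrho/(a+\lambda(a))$, this is positive exactly when $a(a+\lambda(a))<r^2$.

Let $a_*$ be the smallest positive root of $a(a+\lambda(a))=r^2$. Letting $a\uparrow a_*$ gives
$$\varepsilon^*(\kappa)\le1-\Phi(a_*)^2\le2\bar\Phi(a_*).$$
Since $0\le r-a_*\le\lambda(a_*)/2$,
$$
\bar\Phi(r)\ge\bar\Phi(a_*)\Big(1-\frac\eta2\Big),\qquad\eta=\frac{\Phi'(a_*)^2}{\Phi(a_*)\bar\Phi(a_*)} .
$$
The number $\eta$ is the squared correlation of $Z$ and $1_{\{Z>a_*\}}$, so $\eta\le1$. As $\kappa\to\infty$ we have $a_*\to\infty$ and $\eta\to0$. Both upper bounds follow. ∎

For a single row, the same computation gives
$$(\Phi\circ R)''(0)=-\Phi'(a)\big[as^2+2\varrho s+a(1-\varrho^2)\big].$$
This is positive for a suitable $s$ whenever $a<r$. So the level in Theorem 6 is exactly optimal.

### 7.2 Proof of Theorem 3(b)

Let $k\ge2$ be an integer and $L=\lceil2\sqrt{\log k}\rceil$. Let $\theta:\mathbb R\to\mathbb R$ be an odd function whose absolute value is the distance to the grid $\{j/k:|j|\le kL\}$ and whose sign $s$ alternates at the grid points. For small $\eta>0$ put
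$$f(z)=\eta\sum_{|j|\le2kL}\Big|z-\frac j{2k}\Big|.$$
The breakpoints of $f$ divide $\mathbb R$ into $m=4kL+2$ intervals. On the $i$-th interval, $f$ and $\theta$ agree with affine functions $f_i$ and $\theta_i$, and $s$ equals a constant $s_i=\pm1$. Each $\theta_i$ has slope $\pm1$.

With independent standard normal $Z_1,Z_2$, consider the system
$$
(1+ts_i)\big(Z_1-a+f_i(Z_2)\big)+t\,\theta_i(Z_2)\le0,\qquad i=1,\dots,m.
$$
It has the form $\Xi(1,t)^T\le0$. As $\eta\to0$, the covariance of row $i$ tends to $\begin{pmatrix}1&s_i\\s_i&2\end{pmatrix}$, whose condition number is below $7$.

The function $R_t=f+t\theta/(1+ts)$ is continuous, and it is affine on each of the $m$ intervals. For small $|t|$ it is convex, and hence equals the maximum of its affine pieces. The system then holds with probability $\mathbb E\,\Phi(a-R_t(Z_2))$. This is even in $t$, because $R_{-t}(-z)=R_t(z)$. Its second derivative at $0$ is
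$$
\mathbb E\Big[\Phi'(a-f)\big(2|\theta|-(a-f)\theta^2\big)\Big]\ \xrightarrow[\eta\to0]{}\ \Phi'(a)\big(2\,\mathbb E|\theta|-a\,\mathbb E\theta^2\big),
$$
with all functions evaluated at $Z_2$.

Integrating over $[-1,1]$ shows that $\mathbb E|\theta|\ge c_0/k$ for an absolute constant $c_0>0$. Also
$$\mathbb E\theta^2\le\frac1{4k^2}+e^{-L^2/2}\le\frac2{k^2}.$$
So for $a=c_0k/2$ and small $\eta$ the second derivative is positive, and convexity fails at a level arbitrarily close to $\Phi(a)$. Finally, $k$ is of order $m/\sqrt{\log m}$, and intermediate values of $m$ are obtained by repeating rows. ∎

## 8. Proof of Corollary 4

**(a)** The epigraph of $q_p$ is $\{(x,s):\mathbb P(G(x,\Xi x)\le s)\ge p\}$. It is convex by Theorem 1, applied to $\Xi$ with a zero column appended.

**(b)** Let $y\in D$ satisfy $\varphi(y)>p$. For $x$ near $\bar x$ we have $p_\kappa\le\varphi(x)<\varphi(y)$. Every Fréchet subgradient $z^*$ of $\varphi$ at such an $x$ satisfies $z^*\cdot(y-x)\ge0$. Otherwise $\varphi(x-\epsilon(y-x))>\varphi(x)$ for small $\epsilon>0$. Then $x$ would lie between two points of larger probability, contradicting Theorem 1.

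Passing to limits gives $z^*\cdot(y-\bar x)\ge0$ for all Mordukhovich and singular subgradients at $\bar x$. The same holds for Clarke subgradients, since $\partial^C\varphi=\overline{\operatorname{co}}\,(\partial^M\varphi+\partial^\infty\varphi)$; see [5, §2.2]. Therefore
$$c\cdot(y-\bar x)\ge\lambda\,x^*\cdot(y-\bar x)\ge0.$$

Now let $y$ be any feasible point. By (a), the points $(1-\epsilon)y+\epsilon\hat x$ have $q_p<0$. By (8) they have $\varphi>p$. Let $\epsilon\to0$.

**(c)** *Evaluating $q_p$.* The Gaussian isoperimetric inequality gives, for $0<a<b<1$,
$$0\le q_b(x)-q_a(x)\le\Lambda\big(\Phi^{-1}(b)-\Phi^{-1}(a)\big).$$
By Hoeffding's inequality, the empirical $p$-quantile of $k$ samples lies in $[q_{p-\zeta}(x),q_{p+\zeta}(x)]$ except with probability at most $2e^{-2k\zeta^2}$. So $q_p(x)$ can be estimated within $\eta$, with failure probability $\beta$, from $\operatorname{poly}(\Lambda,1/\eta,1/(1-p),\log(1/\beta))$ samples.

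*Minimizing a penalty.* By (a), the function
$$f(x)=c\cdot(x-\hat x)+\Lambda\,q_p(x)_+$$
is convex. Within distance $2$ of $D$ it satisfies $|f|\le B=\Lambda^2+\Lambda+2$. It is therefore $2B$-Lipschitz within distance $1$ of $D$.

We use the smoothing method of [4]. For $\mu\le1$, the average $f_\mu$ of $f$ over balls of radius $\mu$ is convex and satisfies $|f_\mu-f|\le2B\mu$ on $D$. Its gradient is $\frac n\mu\mathbb E[f(x+\mu\omega)\,\omega]$, with $\omega$ uniform on the unit sphere.

Replace $f(x+\mu\omega)$ by an estimate clipped to $[-B,B]$, with mean absolute error at most $\eta$. This gives stochastic gradients of norm at most $nB/\mu$ and bias at most $n\eta/\mu$. After $T$ projected gradient steps, the averaged iterate $x$ satisfies
$$
\mathbb Ef(x)-\min_Df\le4B\mu+\frac{n\Lambda}\mu\Big(\frac B{\sqrt T}+\eta\Big).
$$
By Markov's inequality, polynomial choices of $1/\mu$, $1/\eta$ and $T$ give $f(x)\le\min_Df+\delta/2$ with probability at least $5/6$.

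*Restoring feasibility.* With probability at least $5/6$, compute a number $a$ with
$$q_p(x)_+\le a\le q_p(x)_++\frac{\delta}{2\Lambda}.$$
Return $x'=(x+a\hat x)/(1+a)$. By convexity $q_p(x')\le0$, so $x'$ is feasible. Also
$$
c\cdot x'\le c\cdot x+\Lambda a\le c\cdot\hat x+\min_Df+\delta\le\operatorname{opt}(\mathrm P)+\delta .\qquad∎
$$
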